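\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{An Elementary Proof of the Adiabatic Limit Theorem\\ for Rumin's Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Ge's theorem: if the metric of a compact
contact manifold is stretched transversally to the contact distribution, the
rescaled harmonic forms of unit norm subconverge in $L^2$ to nonzero Rumin
harmonic forms. No sub-elliptic estimate is proved or quoted. Convergence
follows from one orthogonality relation, and smoothness of the limit from the
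invariance of cohomology classes under contact flows. The proof applies to
every Riemannian metric, gives the rate $O(\epsilon)$, and also yields the
spectral sequence form of the theorem.
\end{abstract}

\section{Introduction}

Rumin \cite{rumin1} attached to a contact manifold a complex which computes de
Rham cohomology. Ge \cite{ge}, answering a conjecture of Gromov \cite{gromov},
showed that its harmonic forms are adiabatic limits of Riemannian harmonic
forms. Here we prove Ge's theorem by elementary means.

Ge obtains compactness from {\it a priori} estimates in weighted Sobolev norms,
uniform in the adiabatic parameter $\epsilon$. The two middle degrees need
further second order estimates and the hypoellipticity of Rumin's fourth order
Laplacian. Later Rumin \cite{rumin2} studied the same limit through
convergence of resolvents, and Albin--Quan \cite{aq} by constructing the heat
kernel on a manifold with corners. These two works also describe the nonzero
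spectrum, about which our argument says nothing. On Sasakian manifolds the two
kinds of harmonic forms coincide (see Kitaoka \cite{kitaoka}).

We identify the limit in advance from the cohomology class. In degrees below
half the dimension, a Rumin harmonic form $\alpha$ is exactly coclosed for
every $\epsilon$, and after rescaling it is within $O(\epsilon)$ of a closed
form. By orthogonality it is then within $O(\epsilon)$ of a harmonic form
(\S5). What remains is to find such an $\alpha$ for each cohomology class. For
metrics adapted to the contact form this is Rumin's Hodge theorem
\cite{rumin1}, which he deduced from hypoellipticity. We prove it directly in
\S4. The outside results we use are the classical Hodge--de Rham theory
(including Poincar\'e duality) and the Sobolev embedding theorem.

Several ingredients are borrowed. The algebra in \S3, including the lift
$\alpha\mapsto\alpha+T\alpha$ and the duality under the Hodge star, is Rumin's
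\cite{rumin1}. Contact vector fields appear in \cite{ge}, where they are used
to differentiate the equations in the second order estimates. Deducing
regularity from smooth dependence on the parameters of a family of
diffeomorphisms is known as the parameter trick (cf.\ Angenent
\cite{angenent}). The orthogonality argument of \S5 is an instance of the
hypercircle method of Prager--Synge \cite{ps}.

\section{Statement of Results}

Let $A$ be a contact distribution on a closed manifold $M$ of dimension $2m+1$,
and let $g$ be any Riemannian metric. With $B=A^\perp$, put
$g_\epsilon=g_A\oplus\epsilon^{-2}g_B$. Unless another metric is named, $L^2$
products $(\,,\,)$, norms $\|\cdot\|$ and adjoints refer to $g$.

Let $\Omega^{p,q}$ be the space of smooth sections of
$\Lambda^pA^*\otimes\Lambda^qB^*$. We call such forms {\it horizontal} if $q=0$
and {\it vertical} if $q=1$. Then $d=d^{2,-1}+d^{1,0}+d^{0,1}$, where $d^{a,b}$
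has bidegree $(a,b)$. The rescaling $\Theta_\epsilon$ fixes horizontal forms
and multiplies vertical forms by $\epsilon$. Set
$$
d_\epsilon=\Theta_\epsilon\, d\,\Theta_\epsilon^{-1}
=\epsilon^{-1}d^{2,-1}+d^{1,0}+\epsilon\, d^{0,1},\qquad
\cH_\epsilon=\Ker d_\epsilon\cap\Ker d_\epsilon^* .
$$
The map $\Theta_\epsilon$ is a pointwise isometry from $g_\epsilon$ to $g$, and
the two volume elements differ by a constant factor. So
$\Theta_\epsilon^{-1}\cH_\epsilon$ is the space of $g_\epsilon$-harmonic forms.

Rumin's complex consists of the spaces
\begin{align*}
\cR^k&=\Omega^{k,0}\cap\Ker (d^{2,-1})^*\cong\Omega^{k,0}/\Img d^{2,-1}, && k\le m,\\
\cR^k&=\Omega^{k-1,1}\cap\Ker d^{2,-1}, && k\ge m+1.
\end{align*}
If $\pi$ denotes the orthogonal projection onto $\cR$, the differential on
$\cR^k$ is
$$
d_\xi=\pi\, d^{1,0}\quad(k\ne m),\qquad
d_{\cR}=\pi\bigl(d^{0,1}-d^{1,0}(d^{2,-1})^{-1}d^{1,0}\bigr)\quad(k=m).
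$$
A form in $\cR^k$ is {\it Rumin harmonic} if it is killed by the differential
leaving $\cR^k$ and by the adjoint of the one arriving there. We write $\cH_0$
for the space of these smooth forms.

\begin{thm}\label{main}
Let $\omega_\epsilon\in\cH_\epsilon$ with $\|\omega_\epsilon\|=1$. Every
sequence $\epsilon\to0$ has a subsequence along which $\omega_\epsilon$
converges strongly in $L^2$ to a Rumin harmonic form $\omega_0\neq0$.

More precisely, $\cH_0$ is finite dimensional, and there is a constant $C$
independent of $\epsilon$ such that a form of norm one in either of the spaces
$\cH_\epsilon$, $\cH_0$ lies within $L^2$-distance $C\epsilon$ of the other.
\end{thm}

The first assertion is Theorem 2.1 of \cite{ge}, where $g$ is assumed to be
``Heisenberg'', that is, $g_A=d\xi(\cdot,J\cdot)$ with $J^2=-1$ for a local
contact form $\xi$ of unit length. We do not need this assumption.

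Ge also states the result in terms of spectral sequences, in the manner of
Mazzeo--Melrose \cite{mm} and Forman \cite{forman}. Let $E^k_l$ be the set of
families of smooth $k$-forms $\omega_\epsilon$ with $\|\omega_\epsilon\|=1$ for
which $d_\epsilon\omega_\epsilon$ and $d_\epsilon^*\omega_\epsilon$ are
$O(\epsilon^{l-1})$ in the Sobolev space $H^1$. Let $\bar E^k_l$ consist of the
smooth forms in the linear span of their weak $L^2$ limits as $\epsilon\to0$.

\begin{thm}\label{spec}
(1) $\bar E^k_1=\cR^k$.

(2) $\bar E^k_2=\cH_0^k$ for $k\ne m,m+1$, while
$$\bar E^m_2=\cR^m\cap\Ker(d^{1,0})^*,\qquad
\bar E^{m+1}_2=\cR^{m+1}\cap\Ker d^{1,0}.$$

(3) $\bar E^k_l=\cH^k_0$ for all $k$ and all $l\ge3$.
\end{thm}

\section{Geometry of Contact Manifolds}

We may assume that $A=\Ker\xi$ for a global $1$-form $\xi$, so that
$\xi\wedge(d\xi)^m$ orients $M$. Indeed this holds on a double cover, and
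averaging over the covering involution is an orthogonal projection which
commutes with all our operators. Hence Theorem \ref{main} descends from the
cover to $M$.

\begin{lem}\label{lef}
The operator $d^{2,-1}:\Omega^{p,1}\to\Omega^{p+2,0}$ is a bundle map. It is
injective for $p\le m-1$ and surjective for $p\ge m-1$.
\end{lem}

\pf For horizontal $\mu$ we have $d^{2,-1}(\xi\wedge\mu)=L\mu$, where $L$ is
the wedge product with the symplectic form $d\xi|_A$. For an auxiliary inner
product in which a symplectic basis of $A_x$ is orthonormal, one has the
standard identity $L^*L-LL^*=m-p$ on $\Lambda^pA_x^*$. So $L$ is injective in
degrees less than $m$, and $L^*$ is injective in degrees greater than $m$.
\done

It follows that $\cR=\Ker d^{2,-1}\cap\Ker(d^{2,-1})^*$ in every degree. Now
the Hodge star $\star:\Omega^{p,q}\to\Omega^{2m-p,1-q}$ is an isometry with
$\star^2=1$, and $d^*=(-1)^k\star d\,\star$ on $k$-forms. Comparing types gives
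the same formula for each $d^{a,b}$. Hence $\star$ commutes with $\pi$, and the
formula holds for $d_\epsilon$, $d_\xi$ and $d_{\cR}$ as well. Thus $\star$
preserves $\cH_\epsilon$ and $\cH_0$, exchanging the degrees $k$ and $2m+1-k$.
{\it From now on we may and do assume that $k\le m$.}

For $\alpha\in\Omega^{k,0}$ and $\beta\in\Omega^{k-1,1}$, the splitting of
$d(\alpha+\beta)$ into its horizontal and vertical parts is
\begin{equation}\label{split}
d(\alpha+\beta)=(d^{1,0}\alpha+d^{2,-1}\beta)+(d^{0,1}\alpha+d^{1,0}\beta).
\end{equation}
By Lemma \ref{lef}, the bundle map $d^{2,-1}$ on $\Omega^{k-1,1}$ has a smooth
left inverse $S$. Define a first order differential operator by
$$T=-S\,d^{1,0}:\Omega^{k,0}\to\Omega^{k-1,1}.$$
If the horizontal part of (\ref{split}) vanishes, then $\beta=T\alpha$. In
particular, {\it a closed $k$-form with horizontal part $\alpha$ equals
$\alpha+T\alpha$.}

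\begin{lem}\label{alg}
Let $\alpha\in\Omega^{k,0}$.

(1) If $\alpha\in\cR^k$, then
$d_\xi^*\alpha=(d^{1,0})^*\alpha=d_\epsilon^*\alpha$ for every $\epsilon>0$.

(2) $\alpha\in\cH_0$ if and only if $d^*\alpha=0$ and $d(\alpha+T\alpha)=0$.
\end{lem}

\pf (1) Since $\alpha$ is horizontal,
$$d_\epsilon^*\alpha=\epsilon^{-1}(d^{2,-1})^*\alpha+(d^{1,0})^*\alpha .$$
The first term is vertical and the second horizontal. So every coclosed
horizontal form of degree at most $m$ lies in $\cR$. If $\alpha\in\cR^k$, the
formula gives $d_\epsilon^*\alpha=(d^{1,0})^*\alpha=d^*\alpha$. This form is
horizontal and coclosed, so it lies in $\cR^{k-1}$ and equals
$\pi(d^{1,0})^*\alpha=d_\xi^*\alpha$.

(2) We have just seen that $d^*\alpha=0$ if and only if $\alpha\in\cR^k$ and
$d_\xi^*\alpha=0$. Let $\alpha\in\cR^k$ and $\gamma=d(\alpha+T\alpha)$. Note
that if $\gamma$ is vertical then $d^{2,-1}\gamma=0$, this being the horizontal
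part of $d\gamma$.

If $k<m$, then $d_\xi\alpha=0$ means $d^{1,0}\alpha\in\Img d^{2,-1}$, which by
(\ref{split}) means that $\gamma$ is vertical. By the injectivity in Lemma
\ref{lef}, this is equivalent to $\gamma=0$. If $k=m$, then
$S=(d^{2,-1})^{-1}$ and $\gamma$ is always vertical. So $\gamma\in\cR^{m+1}$,
and (\ref{split}) gives
\begin{equation}\label{mid}
d(\alpha+T\alpha)=d_{\cR}\alpha .
\end{equation}
In both cases Rumin's differential kills $\alpha$ exactly when $\gamma=0$.
\done

A {\it contact vector field} is one whose flow preserves $A$.

\begin{lem}\label{span}
The contact vector fields span every tangent space of $M$.
\end{lem}

\pf Let $v$ be the Reeb field: $\xi(v)=1$, $i(v)d\xi=0$. For a function $h$,
put $u=hv+y$, where $y$ is the section of $A$ with $i(y)d\xi=-dh$ on $A$. Then
$\cL_u\xi=dh+i(y)d\xi$ vanishes on $A$, so $u$ is a contact vector field. At a
given point the values of $h$ and $dh|_A$, and hence that of $u$, can be
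prescribed arbitrarily. \done

\section{Smooth Representatives}

Restriction to $A$ identifies horizontal $k$-forms with sections of
$\Lambda^kA^*$, and the horizontal part of a form $\varphi$ with $\varphi|_A$.
Let $W$ be the closure in $L^2(\Lambda^kA^*)$ of
$\{(d\eta)|_A:\eta\in\Omega^{k-1}\}$, and let $Q$ be the orthogonal projection
onto $W$.

\begin{lem}\label{smooth}
If $\varphi$ is a smooth closed $k$-form, then $\alpha=(1-Q)(\varphi|_A)$ is
smooth.
\end{lem}

\pf Take any contact vector fields $u_1,\dots,u_r$, and put
$$f_t=\exp(t_1u_1)\circ\cdots\circ\exp(t_ru_r),\qquad t\in\mathbb R^r.$$
As $f_t$ preserves $A$, the pull-back $f_t^*$ is a bounded invertible operator
on $L^2(\Lambda^kA^*)$, compatible with restriction of forms to $A$. Pull-back
commutes with $d$, so $f_t^*W=W$. Also $f_t^*\varphi-\varphi$ is exact, because
$f_t$ is isotopic to the identity. Since $\alpha\in\varphi|_A+W$, we get
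$$w_t:=f_t^*\alpha-\alpha\in W.$$

The $L^2$ product defined by the metric $f_t^*g$ can be written
$(G_t\,\cdot\,,\cdot)$, where $G_t$ is an endomorphism of $\Lambda^kA^*$ which
is smooth on $\mathbb R^r\times M$, and $G_0=1$. Since $\alpha$ is orthogonal
to $W$ for $g$, its pull-back $\alpha+w_t$ is orthogonal to $f_t^*W=W$ for
$f_t^*g$. That is,
$$QG_t(\alpha+w_t)=0 .$$
As $M$ is compact, $t\mapsto G_t$ is smooth in the operator norm. The operator
$QG_t|_W:W\to W$ is the identity at $t=0$, so it is invertible for small $t$,
and
$$w_t=-(QG_t|_W)^{-1}QG_t\,\alpha .$$
Therefore $t\mapsto f_t^*\alpha$ is a smooth map into $L^2$ near $t=0$. Its
derivative $\partial_{t_1}\cdots\partial_{t_r}$ at $0$ is the distribution
$\cL_{u_r}\cdots\cL_{u_1}\alpha$, which thus lies in $L^2$.

In a local frame of $\Lambda^kA^*$, the operator $\cL_u$ is differentiation
along $u$ plus a term of order zero. So by Lemma \ref{span}, if $\alpha$ and
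all its iterated Lie derivatives along contact vector fields lie in $H^s$, then
they all lie in $H^{s+1}$. Hence $\alpha\in H^s$ for every $s$, and $\alpha$ is
smooth. \done

\begin{thm}\label{hodge}
The map $\alpha\mapsto[\alpha+T\alpha]$ is an isomorphism from $\cH_0^k$ onto
$H^k_{\rm dR}(M)$. In particular $\cH_0^k$ is finite dimensional, so there is a
constant $C$ with
\begin{equation}\label{bound}
\|T\alpha\|\le C\|\alpha\|,\qquad\alpha\in\cH_0^k .
\end{equation}
\end{thm}

\pf The map is well defined by Lemma \ref{alg}(2). If $\alpha+T\alpha=d\eta$,
then $\|\alpha\|^2=(\alpha,d\eta)=(d^*\alpha,\eta)=0$, so it is injective.

Given a smooth closed $k$-form $\varphi$, let $\alpha$ be the smooth horizontal
form of Lemma \ref{smooth}. It is orthogonal to $W$, hence to all exact forms,
so $d^*\alpha=0$. Since $\alpha\in\varphi|_A+W$, there are smooth forms
$\varphi_j$ cohomologous to $\varphi$ whose horizontal parts $\alpha_j$ tend to
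$\alpha$ in $L^2$. As $T$ is a differential operator,
$$\varphi_j=\alpha_j+T\alpha_j\longrightarrow\alpha+T\alpha
\qquad\mbox{as distributions.}$$
So $\alpha+T\alpha$ is closed, and $\alpha\in\cH_0^k$ by Lemma \ref{alg}(2).
Moreover, for every smooth closed form $\psi$ of complementary degree,
$$\int_M(\alpha+T\alpha)\wedge\psi=\lim_j\int_M\varphi_j\wedge\psi
=\int_M\varphi\wedge\psi .$$
By Poincar\'e duality, $[\alpha+T\alpha]=[\varphi]$. \done

\section{Proof of Theorem \ref{main}}

Say that $\omega\in\cH^k_\epsilon$ and $\alpha\in\cH^k_0$ {\it correspond} if
the closed forms $\Theta_\epsilon^{-1}\omega$ and $\alpha+T\alpha$ are
cohomologous. Every $\omega$ corresponds to some $\alpha$ by Theorem
\ref{hodge}, and every $\alpha$ to some $\omega$ by the Hodge theorem for
$g_\epsilon$. For such a pair, applying $\Theta_\epsilon$ gives
\begin{equation}\label{key}
\omega-\alpha=\epsilon\,T\alpha+d_\epsilon\eta
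\end{equation}
for some smooth $\eta$. We have $d_\epsilon^*\omega=0$, and
$d_\epsilon^*\alpha=0$ by Lemma \ref{alg}(1). So both $\omega$ and $\alpha$ are
orthogonal to $d_\epsilon\eta$.

Pair (\ref{key}) with $\alpha$. Since $T\alpha$ is vertical, we find
$(\omega-\alpha,\alpha)=0$, so $\|\alpha\|\le\|\omega\|$. Pairing (\ref{key})
with $\omega-\alpha$ gives
$\|\omega-\alpha\|^2=\epsilon\,(T\alpha,\omega-\alpha)$. By the Schwarz
inequality and (\ref{bound}),
$$
\|\omega-\alpha\|\le\epsilon\|T\alpha\|\le C\epsilon\|\alpha\|
\le C\epsilon\|\omega\| .
$$
This proves the second assertion of the theorem.

For the first, choose $\alpha_\epsilon\in\cH_0$ with
$\|\omega_\epsilon-\alpha_\epsilon\|\le C\epsilon$. As $\epsilon\to0$ the forms
$\alpha_\epsilon$ stay bounded in the finite dimensional space $\cH_0$, so a
subsequence converges to some $\omega_0\in\cH_0$. Along it
$\omega_\epsilon\to\omega_0$ strongly in $L^2$, and $\|\omega_0\|=1$. \done

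\section{Proof of Theorem \ref{spec}}

The reductions of \S3 still apply, because the families constructed in (ii)
below converge strongly, and so can be averaged over the covering involution
and renormalized. Thus we keep $k\le m$.

(i) {\it The inclusions $\subset$.} Let $\omega_0$ be a weak limit of a family
$\omega_\epsilon$ in $E^k_l$. We derive linear equations for $\omega_0$ in the
sense of distributions. They then hold on all of $\bar E^k_l$.

If $l\ge1$, passing to the limit in $\epsilon\, d_\epsilon\omega_\epsilon$ and
$\epsilon\, d^*_\epsilon\omega_\epsilon$ gives
$d^{2,-1}\omega_0=(d^{2,-1})^*\omega_0=0$. These are the equations of $\cR^k$.

If $l\ge2$, pass to the limit in $\pi d_\epsilon\omega_\epsilon$ and
$\pi d^*_\epsilon\omega_\epsilon$. Since $\pi$ kills the images of $d^{2,-1}$
and of its adjoint, we get $\pi d^{1,0}\omega_0=\pi(d^{1,0})^*\omega_0=0$.
Hence $\bar E^k_l\subset\cH^k_0$ for $k<m$, and
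$\bar E^m_l\subset\Ker d_\xi^*=\cR^m\cap\Ker(d^{1,0})^*$ by Lemma \ref{alg}(1).

If $l\ge3$ and $k=m$, let $\alpha_\epsilon$ be the horizontal part of
$\omega_\epsilon$, and let $\rho_\epsilon$, $\sigma_\epsilon$ be the horizontal
and vertical parts of $d_\epsilon\omega_\epsilon=O(\epsilon^2)$. Eliminating
the vertical part of $\omega_\epsilon$ gives
$$
\bigl(d^{0,1}-d^{1,0}(d^{2,-1})^{-1}d^{1,0}\bigr)\alpha_\epsilon
=\epsilon^{-1}\sigma_\epsilon-d^{1,0}(d^{2,-1})^{-1}\rho_\epsilon
\longrightarrow0 .
$$
So $d_{\cR}\omega_0=0$, and $\bar E^m_l\subset\cH^m_0$.

(ii) {\it The inclusions $\supset$.} Let $\alpha\in\cR^k$ with $\|\alpha\|=1$.
The constant family $\alpha$ lies in $E^k_1$. If $\alpha\in\cH_0^k$, then by
Theorem \ref{main} it is the strong limit of forms of norm one in
$\cH^k_\epsilon$, and such a family lies in every $E^k_l$.

Finally let $k=m$ and $(d^{1,0})^*\alpha=0$, and put
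$\omega_\epsilon=\alpha+\epsilon\,T\alpha$. By (\ref{mid}) and Lemma
\ref{alg}(1),
$$
d_\epsilon\omega_\epsilon=\epsilon\, d_{\cR}\alpha,\qquad
d^*_\epsilon\omega_\epsilon=\epsilon\,(d^{1,0})^*T\alpha
+\epsilon^2(d^{0,1})^*T\alpha .
$$
So $\omega_\epsilon/\|\omega_\epsilon\|$ is a family in $E^m_2$ converging to
$\alpha$. \done

\end{document}
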